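\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\CCC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\CL}{{\mathcal L}}

\begin{document}

\title{A reducible Severi variety via the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Tyomkin's theorem on a reducible Severi variety by parameterizing each of its components by an open subset of $\AAA^4$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the components of Severi varieties, that is, of the loci of integral curves of fixed geometric genus in a linear system on a projective surface. The ground field is $\CCC$.

For the plane, these varieties go back to Severi \cite{Sev21}, and they are irreducible by a theorem of Harris \cite{Har86}. Tyomkin \cite{Tyo14} found a toric surface with a four-dimensional Severi variety of curves of genus one that has two components. His proof counts the components using the irreducibility of modular curves, and takes the nodality of the general curve from \cite[Theorem~2.8]{T07}. It finds rational curves in both closures by deformation theory and a computation in a generalized Jacobian. Lang \cite{Lan20} and Lang and Tyomkin \cite{LT23} later studied a family of polygons, called kites, that includes this example. For all kites, the components in genus one are counted in \cite[Proposition~3.1]{LT23}, again by means of modular curves, and degeneration to rational curves follows from the tropical results of Christ, He, and Tyomkin \cite{CHT22}.\footnote{To our recollection, Barash and Tyomkin have extended the count in genus one to arbitrary toric surfaces. We were unable to consult that work.} Our aim is to prove all of Tyomkin's theorem without any of these tools.

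The idea is as follows. Each curve has a model $w^2=(F-y^2)(F+y^2)$, where $F$ is a quartic polynomial in $y$. If $p^2$ and $q^2$ are the largest squares dividing the two factors, then the genus is one exactly when $\deg p+\deg q=2$. The two components correspond to the partitions $2=0+2$ and $2=1+1$. This invariant is not new: for nodal curves it is the nodal partition of \cite[\S~4.2]{LT23}; see also \cite[\S~8]{Lan20} and Ranestad's description in \cite[\S~4.5]{Tyo14}. The passage to polynomials in one variable also appears in \cite[Appendix]{LT23}.

What we add is to take $p$ and $q$ as free parameters and to solve for $F$ by the Chinese remainder theorem. This gives two parameter spaces, both open in $\AAA^4$, which account for all curves of genus one, nodal or not, and which also contain rational curves. Irreducibility and dimension can then be read off, and the rest of the theorem comes down to exhibiting three quartics.

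\section{The example}

Let $\Delta\subset\RR^2$ be the convex hull of $(\pm1,0)$ and $(0,\pm2)$, and let $(X,\CL)$ be the associated polarized toric surface; see \cite{Ful93}. The rays of its fan are spanned by $(\pm2,\pm1)$. We write $x,y$ for the coordinates on the open torus $T\subset X$, and $U\subset|\CL|$ for the set of curves that avoid the zero-dimensional orbits. The Severi variety $V=V^{irr}(X,\CL,1)$ consists of the reduced irreducible curves in $U$ of geometric genus one.

\begin{theorem}[Tyomkin]\label{thm:main}
The variety $V$ has exactly two irreducible components, and both have dimension $4$. A general member of either component is a reduced irreducible nodal curve of genus one. Moreover, the closure in $|\CL|$ of either component contains an irreducible rational nodal curve.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Curves in $|\CL|$}\label{sec:curves}
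The sections of $\CL$ are the Laurent polynomials $ax+bx^{-1}+\sum_{j=-2}^2c_jy^j$. Such a section defines a curve $C\in U$ if and only if the coefficients $a,b,c_{-2},c_2$ at the vertices of $\Delta$ are non-zero. Since the sides of $\Delta$ have lattice length one, the section then has a single simple zero on each one-dimensional orbit. Thus $C\setminus T$ consists of four smooth points of $C$, and it suffices to study $C\cap T$.

After division by a square root of $ab$, the equation of $C\in U$ becomes
\begin{equation}\label{eq:normal}
\lambda x+\frac1{\lambda x}=\frac{2F(y)}{y^2},
\qquad \lambda\in\CCC^*,\quad F\in\CCC[y],\quad \deg F=4,\quad F(0)\ne0.
\end{equation}
We call such pairs $(\lambda,F)$ \emph{admissible}. Every admissible pair defines a curve in $U$, and the only other pair defining the same curve is $(-\lambda,-F)$. The substitution $w=\lambda xy^2-F$ identifies $C\cap T$ with the curve
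\begin{equation}\label{eq:double}
w^2=D(y):=(F-y^2)(F+y^2),\qquad y\ne0.
\end{equation}
Its inverse is $x=(F+w)/(\lambda y^2)$, which does not vanish since $(F+w)(F-w)=y^4$. Note that $\deg D=8$ and $D(0)\ne 0$. The two factors of $D$ differ by $2y^2$, so they are coprime. We read off from \eqref{eq:double} that $C$ is reduced, and that:
\begin{itemize}
\item[(a)] $C$ is irreducible of geometric genus $g\ge0$ if and only if $D$ has exactly $2g+2$ roots of odd multiplicity;
\item[(b)] $C$ is nodal if all roots of $D$ have multiplicity at most two.
\end{itemize}
Indeed, $C$ is irreducible exactly when $D$ is not a square. Its normalization is then a double cover of $\PP^1$ branched precisely at the roots of odd multiplicity, so (a) is the Riemann--Hurwitz formula. For (b), the local analytic equation of $C$ over a root of multiplicity $m$ is $w^2=t^m$.

\subsection{The two components of $V$}\label{sec:components}
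For $i=0,1$, let $Z_i$ be the set of tuples $(\lambda,F,p,q)$ such that $(\lambda,F)$ is admissible, $p,q\in\CCC[y]$ are coprime and monic of degrees $i$ and $2-i$ respectively, and
\begin{equation}\label{eq:pq}
F-y^2=p^2A,\qquad F+y^2=q^2B
\end{equation}
for some $A,B\in\CCC[y]$. Given $p$ and $q$, the Chinese remainder theorem provides a unique polynomial $H$ of degree at most three with $H\equiv y^2 \pmod{p^2}$ and $H\equiv-y^2\pmod{q^2}$. By Cramer's rule, its coefficients are regular functions of the coprime pair $(p,q)$. The quartics satisfying \eqref{eq:pq} are
$$F=H+c\,p^2q^2,\qquad c\in\CCC^*.$$
Hence $\lambda$, $c$, and the two free coefficients of $(p,q)$ \emph{identify $Z_i$ with an open subset of $\AAA^4$}. The coefficients of $F$, $A$, and $B$ are regular on $Z_i$, and \eqref{eq:normal} defines a morphism $\pi_i\colon Z_i\to U$.

We have $D=(pq)^2AB$ with $\deg AB=4$. So, by (a), the set $Z_i^\circ:=\pi_i^{-1}(V)$ is the open subset on which $AB$ is square-free. By (b), the curves are moreover nodal on the open subset $Z_i^{nod}\subset Z_i^\circ$ on which $pqAB$ is square-free. The sets $Z_i^{nod}$ are non-empty, as the following choices show (take $\lambda=1$; in each row the last two entries differ by $2y^2$):
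$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
i & p & q & F-y^2 & F+y^2\\ \hline
0 & 1 & y^2+1 & y^4+1 & (y^2+1)^2\\
1 & y-1 & y+1 & \frac14(y-1)^2(y^2+4y+1) & \frac14(y+1)^2(y^2+1)
\end{array}
$$

Set $V_i:=\pi_i(Z_i^\circ)$. We claim that $V$ is the disjoint union of $V_0$ and $V_1$, and that the maps $Z_i^\circ\to V_i$ have finite fibers. Let $C\in V$ be given by $(\lambda,F)$. There is a unique way to write \eqref{eq:pq} with $p,q$ monic and $A,B$ square-free. Since the factors of $D$ are coprime, $p$ and $q$ are coprime and $AB$ is square-free. By (a), $\deg AB=4$, and hence $\deg p+\deg q=2$. Passing to $(-\lambda,-F)$ interchanges $p$ and $q$. Therefore the only possible preimages of $C$ are $(\lambda,F,p,q)$ and $(-\lambda,-F,q,p)$, and $C\in V_i$ if and only if $i=\min\{\deg p,\deg q\}$. This proves the claim.

It follows that the closures $\overline V_0,\overline V_1\subset|\CL|$ are irreducible of dimension $4$. By Chevalley's theorem, the image of a dominant morphism contains a dense open set, so $\pi_i(Z_i^{nod})\subset V_i$ contains a dense open subset of $\overline V_i$. Thus a general member of $\overline V_i$ is a nodal curve in $V$. Also $\overline V_0\ne\overline V_1$, since otherwise these two open subsets would meet. So $V$ has exactly two irreducible components, $V\cap\overline V_0$ and $V\cap\overline V_1$.

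\subsection{An irreducible rational nodal curve in the closure of both components}
Take $\lambda=1$ and $F=2y^4-4y^3+5y^2-4y+2$. Then
$$F-y^2=2(y-1)^2(y^2+1),\qquad F+y^2=2(y^2-y+1)^2.$$
Here $D$ has three double roots and two simple ones, so the corresponding curve $C$ is irreducible, rational, and nodal by (a) and (b). Let $\zeta$ be a root of $y^2-y+1$. The choices $(p,q)=(1,\,y^2-y+1)$ and $(p,q)=(y-1,\,y-\zeta)$ show that $C$ lies in both $\pi_0(Z_0)$ and $\pi_1(Z_1)$. Since $Z_i^\circ$ is dense in $Z_i$, we have $\pi_i(Z_i)\subset\overline V_i$. Hence $C\in\overline V_0\cap\overline V_1$, and the theorem is proved. \qed

\section{Final remarks}

Nothing in this section is needed for the proof above.

\subsection{Modular description of the components}
On the normalization of $C\in V$, the divisor of $xy^2$ has the form $4P-4Q$ with $P\ne Q$. In \cite{Tyo14} the components are labeled $W_2$ and $W_4$ according to the order of the class of $P-Q$. This order is two exactly when $x$ is a square in the function field $\CCC(y)(\sqrt{AB})$. By \eqref{eq:normal} and \eqref{eq:pq},
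$$y^2(\lambda x+1)^2=2\lambda x\,q^2B.$$
So $x$ is a square in this field if and only if $B$ is. Since $AB$ is square-free, this happens exactly when $A$ or $B$ is constant. Thus $V_0$ corresponds to $W_2$, and $V_1$ to $W_4$.

\subsection{Generalizations}
The argument is not tied to genus one. Consider the kite with vertices $(\pm1,0)$, $(0,-k)$, $(0,d-k)$, where $0<k<d$, and let $0\le\delta\le d/2$ be an integer. Then \emph{the Severi variety of curves of genus $d-1-\delta$ has exactly $\lfloor\delta/2\rfloor+1$ irreducible components, each of dimension $d-\delta+2$ and with nodal general member}. In positive genus this number is the lower bound of \cite[Theorem~B]{LT23}, which is therefore sharp in this range.

To see this, replace $y^2$ by $y^k$ in \eqref{eq:normal}--\eqref{eq:pq}, and take $\deg F=d$, $\deg p=i$, and $\deg q=\delta-i$ for $0\le i\le\delta/2$. The solutions of \eqref{eq:pq} are now $F=H+Gp^2q^2$ with $\deg H<2\delta$ and $\deg G=d-2\delta$, so $Z_i$ is open in $\AAA^{d-\delta+2}$. The arguments of \S\S~\ref{sec:curves}--\ref{sec:components} carry over, except that the table must be replaced by another proof that $Z_i^{nod}\ne\emptyset$.

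Fix $p,q$ with $ypq$ square-free, and a solution $(F,A,B)$ of \eqref{eq:pq} with $\deg F=d$. Then $(F+cp^2q^2,\,A+cq^2,\,B+cp^2)$ is again a solution, and it is admissible for general $c\in\CCC$. Since $q^2B-p^2A=2y^k$, the polynomial $A$ is coprime to $q$. Hence $A+cq^2$ has only simple roots, none of them a root of $p$, unless $-c$ is a critical value of $A/q^2$ or a value of this function at a root of $p$. This excludes finitely many $c$, and the same reasoning applies to $B+cp^2$. As the factors of $D$ are coprime, a general $c$ gives a point of $Z_i^{nod}$.

\begin{thebibliography}{9}

\bibitem{CHT22} K.~Christ, X.~He, and I.~Tyomkin, \emph{Degeneration of curves on some polarized toric surfaces}, J. Reine Angew. Math. \textbf{787} (2022); arXiv:2012.06766.

\bibitem{Ful93} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

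\bibitem{Har86} J.~Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986), 445--461.

\bibitem{Lan20} L.~Lang, \emph{Monodromy of rational curves on toric surfaces}, J. Topol. \textbf{13} (2020); arXiv:1902.08099. Cited with the arXiv numbering.

\bibitem{LT23} L.~Lang and I.~Tyomkin, \emph{A note on the Severi problem for toric surfaces}, Math. Ann. \textbf{385} (2023); arXiv:2007.11550. Cited with the arXiv numbering.

\bibitem{Sev21} F.~Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Teubner, Leipzig, 1921.

\bibitem{T07} I.~Tyomkin, \emph{On Severi varieties on Hirzebruch surfaces}, Int. Math. Res. Not. (2007), no.~23.

\bibitem{Tyo14} I.~Tyomkin, \emph{An example of a reducible Severi variety}, Proceedings of the 20th G\"okova Geometry-Topology Conference, 33--40; arXiv:1311.6124.

\end{thebibliography}

\end{document}
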